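# Galton–Watson trees conditioned to be small: optimal two-point concentration without moment assumptions, and the shape of the whole tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Galton–Watson tree in which every vertex has at least $\mu\ge2$ children, and let $K$ be the first generation in which it differs from the regular $\mu$-ary tree. Berestycki, Gantert, Mörters and Sidorova proved, under the Kesten–Stigum condition, that $K$ concentrates on two values when the martingale limit is conditioned to be small. We prove two-point concentration with no moment assumption, uniformly over all lower-tail events of a generation size or of the limit, and with the optimal error bound. For finite mean we also find the law of $K$, determine exactly how long the conditioned tree resembles an explicit inhomogeneous Galton–Watson tree, and prove the conjecture of those authors on the growth after generation $K$.

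## 1. Setting and known results

Let $(p_j)$ be an offspring law with $\mu=\min\{j:p_j>0\}\ge2$ and $p_\mu<1$. Let $f$ be its generating function and $a\in(\mu,\infty]$ its mean. Put
$$\lambda=\min\{j>\mu:p_j>0\},\quad d=\lambda-\mu,\quad \rho=\frac{1-p_\mu}{p_\mu},\quad g(x)=\frac{f(x)}{p_\mu x^\mu}.$$
Let $Z_k$ be the size of generation $k$, with $Z_0=1$, and let $\mathcal F_k$ be generated by the tree up to generation $k$. Set
$$K=\min\{k:Z_k>\mu^k\}.$$

If $a<\infty$, the Seneta–Heyde theorem gives constants $c_n$ with $c_{n+1}/c_n\to a$ such that $Z_n/c_n\to W\in(0,\infty)$ almost surely. The law of $W$ is absolutely continuous (see [3] and the introduction of [2]). These are the only non-elementary facts about branching processes that we use. Under the Kesten–Stigum condition $\sum_j p_j\,j\log j<\infty$ we take $c_n=a^n$. Write
$$\mathbb P_\varepsilon=\mathbb P(\,\cdot\mid W<\varepsilon),\qquad \beta=\frac{\log\mu}{\log a},\qquad\alpha=\frac\beta{1-\beta}.$$

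To my knowledge, the best result on $K$ in this setting is that of Berestycki, Gantert, Mörters and Sidorova [4, Theorem 2]. Under the Kesten–Stigum condition,
$$\mathbb P_\varepsilon\big(K\in\{\lceil\gamma\rceil,\lceil\gamma\rceil+1\}\big)\to1,\qquad \gamma=\frac{\log(1/\varepsilon)}{\log(a/\mu)}-\frac{\log\log(1/\varepsilon)}{\log\mu}+H(\varepsilon),\tag{1}$$
where $H$ is explicit and multiplicatively periodic. They also determine when each value occurs, and the asymptotics of $Z_K-\mu^K$ outside the transition regime. They conjecture [4, Remark (c) after Theorem 5] that the extra branching stays negligible for about $\log_\mu\log(1/\varepsilon)$ more generations, after which the tree grows at its normal rate. Their proofs rest on the left-tail asymptotics of $W$ due to Fleischmann and Wachtel [7].

Abraham and Delmas [2] proved local convergence to the regular tree assuming only $a<\infty$, both for small $W$ and for small $Z_n$. This gives $K\to\infty$, but not concentration. Sidorova [8] found the fluctuations of $K$ for $\mu=1$, where two-point concentration fails.

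## 2. New results

### 2.1 Arbitrary offspring laws

A *lower-tail event* is an event of positive probability of one of two forms:

- $A=\{Z_n\le t\}$, said to have horizon $n$;
- $A=\{W<\varepsilon\}$, when $a<\infty$, said to have horizon $n=\infty$.

**Theorem 1.** *Let $a\le\infty$. There is a constant $C$, depending only on $\mu,p_\mu,p_\lambda$, with the following property. For every lower-tail event $A$ with $L=\log(1/\mathbb P(A))\ge2$ there is an integer $\ell$ such that*
$$\mathbb P\big(K\notin\{\ell-1,\ell\}\mid A\big)\le C\,\frac{(\log L)^{2\mu-1}}{L^{\mu-1}}.\tag{2}$$
*Moreover, $\mathbb P\big(\mu^K\le L/((\mu+1)\log L)\mid A\big)\le CL^{-\mu}$.*

The proof is combinatorial and uses no tail asymptotics. By Theorem 2(d) below, (2) is optimal for every law with finite mean, including the power of the logarithm.

### 2.2 Finite mean

Now assume only $a<\infty$. Define
$$\varphi(t)=\mathbb Ee^{-tW},\quad\psi=-\log\varphi,\quad m(t)=t\psi'(t),\quad v(t)=-t^2\psi''(t),\quad d\mathbb Q_t=\frac{e^{-tW}}{\varphi(t)}\,d\mathbb P .$$
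Thus $m(t)$ and $v(t)$ are the mean and variance of $tW$ under $\mathbb Q_t$. For small $\varepsilon$ define $s$ by $\psi'(s)=\varepsilon$, and put
$$\mathbb Q=\mathbb Q_s,\quad V=v(s),\quad s_k=sa^{-k},\quad x_k=\varphi(s_k),\quad\kappa=\lfloor\log_as\rfloor .$$
We will see that $V\asymp\mu^\kappa\asymp\varepsilon^{-\alpha}\asymp\log(1/\mathbb P(W<\varepsilon))$.

Decomposing at generation $k$ gives $W=a^{-k}\sum_{i\le Z_k}W_i$, with $W_i$ independent copies of $W$. In particular $\varphi(at)=f(\varphi(t))$. The density of $\mathbb Q$ on $\mathcal F_k$ is therefore
$$\frac{x_k^{Z_k}}{x_0}=\prod_{j=1}^k \frac{x_j^{Z_j}}{f(x_j)^{Z_{j-1}}}.$$
So under $\mathbb Q$ vertices reproduce independently, and a vertex of generation $k-1$ has $j$ children with probability $p_jx_k^j/f(x_k)$. Given $\mathcal F_k$, the subtrees rooted in generation $k$ are independent with law $\mathbb Q_{s_k}$. Such tilted trees appear in [1, 2].

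Write $\mathbb Q[\cdot]$ for expectation and $M(x)=xf'(x)/f(x)$. Differentiating the functional equation gives $m(at)=M(\varphi(t))m(t)$. Define
$$\bar Z_k=\mathbb Q[Z_k]=\prod_{j=1}^kM(x_j)=\frac{m(s)}{m(s_k)},\qquad r_k=1-\frac{\bar Z_kv(s_k)}V,$$
$$\Lambda_k=-\log\mathbb Q(K>k)=\sum_{j=1}^k\mu^{j-1}\log g(x_j).$$
Finally, let $B(t)=\lim_n\mu^{-n}\psi(a^nt)$, define $s_*$ by $B'(s_*)=\varepsilon$, and define $\gamma$ by
$$\mu^\gamma=\frac{d\,B(s_*)}{\alpha\log(1/\varepsilon)}.$$
This is the function in (1): in the notation of [4], $B=-b\circ\varphi$ and $s_*=a^{\kappa(\varepsilon)}u_1$. It satisfies $\kappa-\gamma=\log_\mu\log(1/\varepsilon)+O(1)$.

All limits below are as $\varepsilon\downarrow0$.

**Theorem 2 (law of $K$).**

(a) *We have $\sup_k|\mathbb P_\varepsilon(K>k)-e^{-\Lambda_k}|=O(\varepsilon^{\alpha/2})$.*

(b) *With $c_*=p_\lambda p_\mu^{-(\lambda-1)/(\mu-1)}$,*
$$\sup_{k\ge1}\Big|\mathbb P_\varepsilon(K>k)-\exp\big(-c_*\mu^{k-1}\varepsilon^{\alpha\mu^{\gamma-k}}\big)\Big|\to0 .$$
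*In particular, (1) holds without the Kesten–Stigum condition.*

(c) *For $A=\{W<\varepsilon\}$ and small $\varepsilon$, (2) holds with $\ell=\min\{k:\Lambda_k\ge\mu\log V\}$ and a constant depending on the offspring law.*

(d) *There are $c>0$ and a sequence $\varepsilon\downarrow0$ along which, with $L=\log(1/\mathbb P(W<\varepsilon))$,*
$$\inf_\ell\mathbb P_\varepsilon\big(K\notin\{\ell-1,\ell\}\big)\ge c\,\frac{(\log L)^{2\mu-1}}{L^{\mu-1}}.$$

Let $\mathrm{TV}_k$ be the total variation distance between $\mathbb P_\varepsilon$ and $\mathbb Q$ on $\mathcal F_k$. Let $\Delta(r)$ be the total variation distance between the normal laws $N(0,1)$ and $N(0,1-r)$.

**Theorem 3 (sharp conditioning principle).** *We have $\sup_k|\mathrm{TV}_k-\Delta(r_k)|\to0$. For $k=k(\varepsilon)$, $\mathrm{TV}_k\to0$ if and only if $k-\kappa\to-\infty$, and $\mathrm{TV}_k\to1$ if and only if $k-\kappa\to+\infty$. For $k\le\kappa$,*
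$$\mathrm{TV}_k\le C\exp(-c\mu^{\kappa-k})+C\varepsilon^{\alpha/2}.$$

**Theorem 4 (all generation sizes).**

(a) *For $0<\delta\le1$,*
$$\mathbb P_\varepsilon\Big(\sup_{k\ge0}|Z_k/\bar Z_k-1|>\delta\Big)\le C\exp(-c\delta^2\varepsilon^{-\alpha}).$$

(b) *The conjecture of [4] holds. If $j=j(\varepsilon)\to\infty$, however slowly, then in $\mathbb P_\varepsilon$-probability*
$$\max_{k\le\kappa-j}|Z_k/\mu^k-1|\to0,\qquad\sup_{k\ge\kappa+j}|Z_{k+1}/Z_k-a|\to0 .$$

(c) *If $\Lambda_{k_1}\to\infty$, for example if $k_1=\lceil\gamma\rceil+1$, then in $\mathbb P_\varepsilon$-probability*
$$\sup_{k\ge k_1}\Big|\frac{Z_k-\mu^k}{\bar Z_k-\mu^k}-1\Big|\to0 .$$

(d) *Fix $J$. The Prokhorov distance between the $\mathbb P_\varepsilon$-law of $\big(m(s)V^{-1/2}(Z_k/\bar Z_k-1)\big)_{|k-\kappa|\le J}$ and the law of a standard Brownian bridge at the times $(r_k)_{|k-\kappa|\le J}$ tends to $0$.*

Theorems 2–4 use exponential tilting and a local limit theorem. This is the classical approach to Gibbs conditioning for i.i.d. sums; see Diaconis and Freedman [5], where a Gaussian total variation profile also appears.

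## 3. Proof of Theorem 1

In this section constants depend only on $\mu,p_\mu,p_\lambda$.

**Lemma 5.** *Let $\xi_1,\xi_2,\dots$ be i.i.d. and nonnegative, and let $h(z)=\mathbb P(\xi_1+\dots+\xi_z\le t)$. For integers $z\ge1$ and $i,j\ge0$:*

(a) $h(z+j)\le h(z)^{1+j/z}$;

(b) $h(z)\,h(z+i+j+1)\le(z+1)\,h(z+i)\,h(z+j)$.

*Proof.* (a) This is due to Esary, Marshall and Proschan [6]; we recall the proof. Let $F_z$ be the distribution function of $\xi_1+\dots+\xi_z$. Clearly $F_2\le F_1^2$. If $F_z^{(z-1)/z}\le F_{z-1}$, then
$$F_{z+1}(t)=\mathbb EF_z(t-\xi_1)\le F_z(t)^{1/z}\,\mathbb EF_{z-1}(t-\xi_1)=F_z(t)^{1+1/z}.$$
By induction, $h(z)^{1/z}$ is nonincreasing.

(b) Take disjoint index sets $I=\{u_1,\dots,u_z\}$, $J=\{u'_1,\dots,u'_z\}$, $I'$ and $J'$, with $|I'|=i$ and $|J'|=j+1$. Write $\xi(S)=\sum_{u\in S}\xi_u$. The event
$$E=\{\xi(I)\le t,\ \xi(J\cup I'\cup J')\le t\}$$
has probability $h(z)h(z+i+j+1)$. For $0\le r\le z$ let
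$$I_r=I'\cup\{u'_1,\dots,u'_r\}\cup\{u_{r+1},\dots,u_z\},$$
and let $J_r$ be its complement in the union of the four sets. On $E$ we have $\xi(I_z)\le t$. Let $r$ be the least index with $\xi(I_r)\le t$.

If $r=0$, then also $\xi(J_0)\le t$. If $r\ge1$, then $\xi(I_{r-1})>t$. The total sum is at most $2t$, so $\xi(J_{r-1}\setminus\{u'_r\})\le t$.

In each of these $z+1$ cases, two fixed disjoint sets, of sizes $z+i$ and at least $z+j$, both have sum at most $t$. Independence and a union bound give (b). ∎

Let $A$ be a lower-tail event with horizon $n$. For $k\le n$ we have $\mathbb P(A\mid\mathcal F_k)=h_k(Z_k)$, where $h_k$ is a nonincreasing function of the form in Lemma 5. For $A=\{W<\varepsilon\}$ this uses that $W$ has no atoms.

**Lemma 6.** *For $1\le k\le n$, we have $\mathbb P(K=k\mid A)\le\exp\big(C\mu^ke^{-L/\mu^k}\big)-1$.*

*Proof.* Put $x=h_k(\mu^k)^{1/\mu^k}\le 1$. We have $\mathbb P(K>k)h_k(\mu^k)\le e^{-L}$ and
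$$\mathbb P(K>k)=p_\mu^{(\mu^k-1)/(\mu-1)}\ge p_\mu^{\mu^k}.$$
Hence $x\le e^{-L/\mu^k}/p_\mu$. By Lemma 5(a),
$$\mathbb P(K=k,A)\le h_k(\mu^k)\,\mathbb E\big[x^{Z_k-\mu^k};K=k\big]=\mathbb P(K>k,A)\big(g(x)^{\mu^{k-1}}-1\big).$$
Now use $g(x)\le1+\rho x$. ∎

The main step shows that the events $K=k$ and $K>k+1$ cannot both be likely.

**Proposition 7.** *Let $1\le k\le n-1$. For every integer $b\ge1$,*
$$\mathbb P(K=k\mid A)\le Cb^\mu\mu^{-(\mu-1)k}+\frac{C\mu^{2k}2^{-b}}{\mathbb P(K>k+1\mid A)}.$$

*Proof.* Put $N=\mu^{k-1}$. On $\{K\ge k\}$, generation $k-1$ has $N$ vertices, which we call *upper sites*. The first $\mu$ children of each are *lower sites*, so there are $\mu N$ of these.

For a lower site $u$, let $\eta_u$ be its number of children minus $\mu$. For an upper site $u$, let $\eta_u$ be the number of its grandchildren whose parent is not a lower site. Under $\mathbb P(\cdot\mid K\ge k)$:

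- the $\eta_u$ are independent, and each is positive with probability $1-p_\mu$;
- at an upper site, $\eta_u>0$ implies $\eta_u\ge\mu d$;
- $Z_{k+1}=\mu^2N+\sum_u\eta_u$.

Let $\mathcal S=\{u:\eta_u>0\}$. Then $K=k$ exactly when $\mathcal S$ contains an upper site, and $K>k+1$ exactly when $\mathcal S=\emptyset$.

Let $\eta^*_u$ be independent, with the law of $\eta_u$ given $\eta_u>0$. For a set $S$ of sites,
$$w(S):=\mathbb P(K\ge k,\ \mathcal S=S\mid A)=c_0\,\rho^{|S|}\;\mathbb E\,h_{k+1}\Big(\mu^2N+\sum_{u\in S}\eta_u^*\Big),\tag{3}$$
where $c_0$ does not depend on $S$. Note that $\sum_Sw(S)\le1$ and $w(\emptyset)=\mathbb P(K>k+1\mid A)>0$.

*Large sets.* Let $S$ be the disjoint union of $S_1$, $S_2$ and $\{u\}$. Since $\eta_u^*\ge1$, Lemma 5(b), monotonicity of $h_{k+1}$ and independence give
$$w(\emptyset)\,w(S)\le(\mu^2N+1)\,\rho\,w(S_1)\,w(S_2).$$
Sum over all triples $(S_1,S_2,u)$. Each nonempty $S$ arises $|S|2^{|S|-1}$ times, and there are $(\mu+1)N$ sites. Hence
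$$w(\emptyset)\sum_{S\neq\emptyset}2^{|S|-1}w(S)\le CN^2,\qquad\text{so}\qquad\sum_{|S|>b}w(S)\le\frac{CN^22^{-b}}{w(\emptyset)}.\tag{4}$$

*Small sets.* We may assume $b+\mu\le N$, since otherwise the proposition is trivial for large $C$. Write $w_{i,j}$ for $w(S)$ when $S$ has $i$ upper and $j$ lower sites.

Let $i\ge1$ and $j\le b$, and replace one upper site of $S$ by $\mu$ new lower sites. With probability $(p_\lambda/(1-p_\mu))^\mu$, all the new sites have $\eta^*=d$. In that case the sum in (3) does not increase. Therefore $w_{i,j}\le Cw_{i-1,j+\mu}$.

Put $\pi_{i,j}=\binom Ni\binom{\mu N}jw_{i,j}$. We have
$$\binom Ni\le N\binom N{i-1},\qquad\binom{\mu N}j\le\Big(\frac{b+\mu}N\Big)^\mu\binom{\mu N}{j+\mu}.$$
Thus $\pi_{i,j}\le Cb^\mu N^{1-\mu}\pi_{i-1,j+\mu}$. The $\pi_{i,j}$ sum to at most $1$, so
$$\sum_{i\ge1,\ j\le b}\pi_{i,j}\le Cb^\mu N^{1-\mu}.$$
Together with (4), this proves the proposition. ∎

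*Proof of Theorem 1.* By increasing $C$, we may assume that $L$ is large. Put $T=L/((\mu+1)\log L)$, and let $\ell$ be the least integer with $\mathbb P(K>\ell\mid A)\le L^{-\mu}$.

If $n<\infty$, then $A\supset\{K>n\}$, so $p_\mu^{\mu^n}\le e^{-L}$. This gives $\mu^n\ge T$. Since $A\in\mathcal F_n$, it also gives $\mathbb P(K>n+1\mid A)\le p_\mu^{\mu^n}\le e^{-L}$, and so $\ell\le n+1$. Hence the restrictions on $k$ in Lemma 6 and Proposition 7 hold below.

If $\mu^k\le T$, Lemma 6 gives $\mathbb P(K=k\mid A)\le C\mu^kL^{-\mu-1}$. These terms sum to at most $CL^{-\mu}$, which is the second assertion.

If $\mu^k>T$ and $k\le\ell-2$, then
$$\mathbb P(K>k+1\mid A)>L^{-\mu}\ge\mu^{-2\mu k},$$
because $T\ge\sqrt L$. Proposition 7, with $b$ a large constant multiple of $k$, gives $\mathbb P(K=k\mid A)\le Ck^\mu\mu^{-(\mu-1)k}$. These terms sum to at most
$$C(\log T)^\mu T^{1-\mu}\le C(\log L)^{2\mu-1}L^{1-\mu}.$$
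Adding the bound on $\mathbb P(K>\ell\mid A)$ proves (2). ∎

## 4. Comparison with the tilted tree

From now on $a<\infty$. Fix $t_0\in(0,1]$; unless stated otherwise, $t_0=1$. Constants may depend on $t_0$, the offspring law and the normalisation of $W$. Let
$$\chi_t(\tau)=\mathbb Q_t[e^{i\tau tW}]=\varphi(t(1-i\tau))/\varphi(t).$$
The next lemma is a version of standard Böttcher-function estimates; compare [7].

**Lemma 8.** *There is $\tau_0>0$ such that the following hold uniformly in $t\ge t_0$.*

(i) *$|\chi_t(\tau)|\le(1+\tau^2)^{-ct^\beta}$ for all real $\tau$.*

(ii) *$\psi(t)\asymp m(t)\asymp v(t)\asymp t^\beta$.*

(iii) *$\chi_t(\tau)=\exp\big(i\tau m(t)-\tau^2v(t)/2+O(t^\beta|\tau|^3)\big)$ for $|\tau|\le\tau_0$.*

(iv) *The limit $B$ exists, $B(at)=\mu B(t)$, and $B(t)\asymp tB'(t)\asymp-t^2B''(t)\asymp t^\beta$. Moreover,*
$$\psi(t)=B(t)+\frac{\log p_\mu}{\mu-1}+O(\varphi(t)),\qquad B'(t)=\psi'(t)\big(1+O(\varphi(t))\big).$$

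*Proof.* By absolute continuity, $|\varphi|<1$ on the compact set $\{\operatorname{Re}\zeta\ge0,\ 1\le|\zeta|\le a\}$. Since $|f(x)|\le|x|^\mu$ for $|x|\le1$, the functional equation gives
$$|\varphi(\zeta)|\le e^{-c|\zeta|^\beta}\qquad(\operatorname{Re}\zeta\ge0,\ |\zeta|\ge1).\tag{5}$$

For $t\in[t_0,at_0]$ we have $|\chi_t(\tau)|\le(1+\tau^2)^{-c}$. For large $|\tau|$ this follows from (5). For small $|\tau|$ it holds because, under $\mathbb Q_t$, the variance of $tW$ is bounded below and its third moment is bounded above. In between, it follows from absolute continuity and compactness. Also
$$\chi_{at}=\sum_{j\ge\mu}\frac{p_j\varphi(t)^j}{f(\varphi(t))}\,\chi_t^j,$$
so $|\chi_{at}|\le|\chi_t|^\mu$. As $a^\beta=\mu$, this proves (i).

By (5), we can choose $R\ge1$ such that $|g(\varphi(\zeta))-1|\le1/2$ for $|\zeta|\ge R$, $\operatorname{Re}\zeta\ge0$. Choose $\vartheta\in(0,\pi/2)$ such that $\varphi$ has no zero with $t_0/2\le|\zeta|\le aR$ and $|\arg\zeta|\le\vartheta$. The identity $\varphi(a\zeta)=p_\mu\varphi(\zeta)^\mu g(\varphi(\zeta))$ then shows that $\varphi$ has no zero in
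$$\Sigma=\{|\zeta|\ge t_0/2,\ |\arg\zeta|\le\vartheta\}.$$
Thus $\psi$ extends analytically to $\Sigma$. For $\zeta\in\Sigma$ with $|\zeta|\ge R$, and for all real $\zeta>0$,
$$\psi(a\zeta)=\mu\psi(\zeta)-\log p_\mu-\log g(\varphi(\zeta)).\tag{6}$$
It follows that $|\psi(\zeta)|\le C|\zeta|^\beta$ on $\Sigma$, and that $\mu^{-n}\psi(a^n\zeta)$ converges locally uniformly.

Cauchy's estimates, on discs of radius proportional to $t$, give (iii) and the upper bounds in (ii). The lower bounds for $\psi$ and $m$ follow from $\psi(at)\ge\mu\psi(t)$ and $m(at)\ge\mu m(t)$. The lower bound for $v$ follows from (i) as $\tau\to0$.

Passing to the limit in (ii) gives the orders in (iv). Finally, (6) and the recursion for $m$ give
$$\psi(t)=B(t)+\frac{\log p_\mu}{\mu-1}+\sum_{n\ge0}\frac{\log g(\varphi(a^nt))}{\mu^{n+1}},\qquad\frac{B'(t)}{\psi'(t)}=\prod_{n\ge0}\frac{M(\varphi(a^nt))}\mu .$$
Since $\varphi(a^nt)\le\varphi(t)^{\mu^n}$, the last two claims follow. ∎

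In particular, $s$ and $s_*$ are well defined for small $\varepsilon$. We have $\varepsilon\asymp s^{\beta-1}\asymp s_*^{\beta-1}$, and therefore
$$V\asymp m(s)\asymp\mu^\kappa\asymp\varepsilon^{-\alpha},\qquad\mu^\gamma\asymp V/\log V.$$

Put $Y=s(W-\varepsilon)$, and
$$X_k=\mathbb Q[Y\mid\mathcal F_k]=(Z_k-\bar Z_k)\,m(s_k),\qquad V_k=\operatorname{Var}_{\mathbb Q}(Y\mid\mathcal F_k)=Z_kv(s_k).$$
Then $X_k=m(s)(Z_k/\bar Z_k-1)$ is a centred $\mathbb Q$-martingale with $\mathbb Q[X_k^2]=r_kV$. If $s_k\ge t_0$, Lemma 8(ii) and $Z_k\ge\mu^k$ give
$$V_k\ge cV,\qquad V_k/V=1-r_k+O(|X_k|/V).\tag{7}$$

**Lemma 9.** *Let $D_k$ be the density of $\mathbb P_\varepsilon$ with respect to $\mathbb Q$ on $\mathcal F_k$. For small $\varepsilon$ and all $k$ with $s_k\ge t_0$,*
$$D_k=\sqrt{V/V_k}\,\exp\Big(-\frac{X_k^2}{2V_k}\Big)+O(V^{-1/2}),\tag{8}$$
*with a deterministic error bound. Consequently,*
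$$D_k\le C,\qquad|D_k-1|\le C\Big(r_k+\frac{|X_k|+X_k^2}V+V^{-1/2}\Big).\tag{9}$$
*Also, $\log(1/\mathbb P(W<\varepsilon))\asymp V$.*

*Proof.* Consider the centred sum of $z$ independent copies of $tW$ under $\mathbb Q_t$, where $t\ge t_0$ and $u=zv(t)$ is large. Decrease $\tau_0$ if necessary. By Lemma 8, for $|\tau|\le\tau_0$ its characteristic function differs from $e^{-u\tau^2/2}$ by at most $Cu|\tau|^3e^{-u\tau^2/4}$. Everywhere, its modulus is at most $(1+\tau^2)^{-cu}$. By Fourier inversion, the sum has density
$$\mathfrak n_u(y)+O(1/u)\quad\text{uniformly in }y,\tag{10}$$
where $\mathfrak n_u$ is the $N(0,u)$ density.

Let $G(y)=e^y\mathbf 1_{y<0}$. Then $d\mathbb P_\varepsilon/d\mathbb Q=G(Y)/\mathbb Q[G(Y)]$. Given $\mathcal F_k$, the variable $Y-X_k$ is a sum as above with $u=V_k\ge cV$. Since $|\mathfrak n_u'|\le C/u$,
$$\mathbb Q[G(Y)\mid\mathcal F_k]=\int_{-\infty}^0e^y\,\mathfrak n_{V_k}(y-X_k)\,dy+O(1/V)=\mathfrak n_{V_k}(X_k)+O(1/V).$$
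For $k=0$ this reads
$$\mathbb Q[G(Y)]=(2\pi V)^{-1/2}+O(1/V).\tag{11}$$
Dividing gives (8), and (9) follows using (7).

Finally, $\mathbb P(W<\varepsilon)=e^{m(s)-\psi(s)}\mathbb Q[G(Y)]$. The function $\psi-m$ is nonnegative by concavity of $\psi$, is at most $\psi$, and has derivative $v(t)/t$. Hence $\psi(s)-m(s)\asymp V$. ∎

**Lemma 10.** *For $k\ge1$ with $s_k\ge t_0$,*
$$\Lambda_k\asymp\bar Z_k-\mu^k\asymp\mu^kx_k^d,\qquad r_k\asymp s_k^\beta x_k^d,\qquad\log(1/x_k)\asymp s_k^\beta\asymp V\mu^{-k}.$$

*Proof.* The last relation is Lemma 8(ii). On $(0,\varphi(t_0)]$, each of $\log g(x)$, $M(x)-\mu$ and the tilted offspring variance $xM'(x)$ is of order $x^d$. Since $x_{k-i}\le x_k^{\mu^i}$,
$$\sum_{j\le k}\mu^{k-j}x_j^d\asymp x_k^d .$$
The estimates for $\Lambda_k$ and $\bar Z_k$ now follow from their definitions.

The martingale increment $X_j-X_{j-1}=m(s_j)\big(Z_j-M(x_j)Z_{j-1}\big)$ has variance of order
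$$s_j^{2\beta}\mu^jx_j^d\asymp Vs_k^\beta\mu^{k-j}x_j^d.$$
Summing over $j\le k$ gives the estimate for $r_k$. ∎

## 5. Proof of Theorem 2

**(a)** Let $1\le k\le\kappa$. On $\{K>k\}$ we have $Z_k=\mu^k$, so $|X_k|\le C\Lambda_ks_k^\beta$ by Lemma 10. The same lemma gives $r_k\le C\Lambda_ks_k^{2\beta}/V$. By (9),
$$|\mathbb P_\varepsilon(K>k)-e^{-\Lambda_k}|\le Ce^{-\Lambda_k}(\Lambda_k+\Lambda_k^2)\frac{s_k^{2\beta}}V+\frac C{\sqrt V}\le C\min(1,\Lambda_k)\frac{s_k^{2\beta}}V+\frac C{\sqrt V}.$$
Since $\Lambda_k\le CV\exp(-cs_k^\beta)$, we have $\min(1,\Lambda_k)s_k^{2\beta}\le C\log^2V$. This proves (a) for $k\le\kappa$. For $k>\kappa$, use monotonicity in $k$ and $\Lambda_\kappa\asymp V$.

**(b)** By Lemma 8(iv), $\log B'$ has derivative of order $-1$ as a function of $\log t$, and $B'(s)/B'(s_*)=1+O(\varphi(s))$. Hence $\log(s/s_*)=O(\varphi(s))$, and
$$B(s)-B(s_*)=O(V\varphi(s))=o(1).$$
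Since $\kappa-\gamma\to\infty$, we have $x_k\to0$ uniformly for $1\le k\le\lceil\gamma\rceil+1$. Lemma 8(iv) gives, uniformly in this range,
$$\Lambda_k\sim\frac{p_\lambda}{p_\mu}\mu^{k-1}x_k^d\sim c_*\mu^{k-1}e^{-dB(s_*)\mu^{-k}}=c_*\mu^{k-1}\varepsilon^{\alpha\mu^{\gamma-k}}.\tag{12}$$
In particular,
$$\Lambda_{\lceil\gamma\rceil-1}\le C\mu^\gamma\varepsilon^\alpha\to0,\qquad\Lambda_{\lceil\gamma\rceil+1}\ge c\mu^\gamma\varepsilon^{\alpha/\mu}\to\infty .$$
Both ends of (12) increase with $k$, so (b) and (1) follow from (a).

**(c)** By the last display, $\lceil\gamma\rceil\le\ell\le\kappa$. Since $D_\kappa\le C$, we have $\mathbb P_\varepsilon(K>\ell)\le CV^{-\mu}$. Using $x_{\ell-2}\le x_{\ell-1}^\mu$ and Lemma 10,
$$\mathbb P_\varepsilon(K\le\ell-2)\le C\Lambda_{\ell-2}\le C\mu^{-(\mu-1)\ell}\Lambda_{\ell-1}^\mu\le C\Big(\frac{\log V}V\Big)^{\mu-1}(\log V)^\mu .$$
Now use $L\asymp V$.

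**(d)** For each large $k$, choose $s$, and hence $\varepsilon=\psi'(s)$, so that
$$\frac{p_\lambda}{p_\mu}\mu^kx_{k+1}^d=\frac k4\log\mu .$$
Then $s_{k+1}^\beta\asymp k$, $L\asymp V\asymp k\mu^k$ and $\Lambda_{k+1}\sim\frac k4\log\mu$. By (a),
$$\mathbb P_\varepsilon(K\ge k+2)=\mu^{-k/4+o(k)}.\tag{13}$$
Since $x_k=f(x_{k+1})\asymp x_{k+1}^\mu$, we have $\Lambda_k\asymp k^\mu\mu^{-(\mu-1)k}\to0$. The event $E=\{K=k,\ Z_k=\mu^k+d\}$ satisfies
$$\mathbb Q(E)=e^{-\Lambda_k}\mu^{k-1}\frac{p_\lambda}{p_\mu}x_k^d\asymp\Lambda_k .$$
On $E$ we have $|X_k|\le Ck$, and also $r_k\to0$. So $D_k\to1$ on $E$ by (9). Therefore
$$\mathbb P_\varepsilon(K=k)\ge ck^\mu\mu^{-(\mu-1)k}\asymp(\log L)^{2\mu-1}L^{1-\mu}.$$
The probability in (13) is larger than this bound. Any pair of consecutive integers misses either $k$ or all of $[k+2,\infty)$, which proves (d). ∎

## 6. Proofs of Theorems 3 and 4

### Theorem 3 and Theorem 4(d)

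*Before the window.* Integrating (9) and using $\mathbb Q[X_k^2]=r_kV$ gives $\mathrm{TV}_k\le C(r_k+V^{-1/2})$ for $k\le\kappa$. By Lemma 10, $r_k\le C\exp(-c\mu^{\kappa-k})$. This is the stated bound.

*In the window.* Fix $J$ and take $t_0=a^{-J}$. By Lemma 10 and (7), the numbers $r_{\kappa+j}$, $|j|\le J$, are bounded away from $0$ and $1$. It suffices to work along sequences of $\varepsilon$ on which they converge, say to $r^{(j)}$.

For $k=\kappa+j$, (7) gives $V_k/V\to1-r^{(j)}$ in $\mathbb Q$-probability. By Lemma 8(iii), for fixed $\tau$,
$$\mathbb Q\big[e^{i\tau(Y-X_k)/\sqrt V}\mid\mathcal F_k\big]-e^{-\tau^2(1-r_k)/2}\to0$$
in probability, and hence in $L^1$. The same holds for $k=0$.

For two such indices $k<k'$, write $Y-X_k=(X_{k'}-X_k)+(Y-X_{k'})$ and condition first on $\mathcal F_{k'}$. This gives
$$\mathbb Q\big[e^{i\tau(X_{k'}-X_k)/\sqrt V}\mid\mathcal F_k\big]-e^{-\tau^2(r_{k'}-r_k)/2}\to0\quad\text{in }L^1 .$$
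Hence, under $\mathbb Q$, the vector $(X_{\kappa+j}/\sqrt V)_{|j|\le J}$ converges in law to $(\omega(r^{(j)}))_{|j|\le J}$, where $\omega$ is a standard Brownian motion.

Put $\Phi_r(y)=(1-r)^{-1/2}e^{-y^2/(2(1-r))}$. By (7), (8) and boundedness,
$$D_{\kappa+j}-\Phi_{r^{(j)}}\big(X_{\kappa+j}/\sqrt V\big)\to0\quad\text{in }L^1(\mathbb Q).$$
The variable $\Phi_r(\omega(r))$ is the density of the Brownian bridge with respect to Brownian motion on $[0,r]$. Taking $j=J$ proves Theorem 4(d).

Also, $y\mapsto\Phi_r(\sqrt r\,y)$ is the density of $N(0,1-r)$ with respect to $N(0,1)$. Therefore
$$\mathrm{TV}_{\kappa+j}=\tfrac12\,\mathbb Q\big[|D_{\kappa+j}-1|\big]\to\Delta(r^{(j)}).$$

*After the window.* We have
$$1-r_k=\frac{m(s)}{V}\cdot\frac{v(s_k)}{m(s_k)}\le C\,\frac{v(s_k)}{m(s_k)},\qquad\frac{v(t)}{m(t)}\le\frac{t\varphi''(t)}{|\varphi'(t)|}.$$
Since $\varphi''$ is decreasing, as $t\downarrow0$,
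$$\Big(1-\frac1a\Big)\frac{t\varphi''(t)}{|\varphi'(t)|}\le\frac{|\varphi'(t/a)|}{|\varphi'(t)|}-1=\frac a{f'(\varphi(t/a))}-1\to0 .$$
So $r_{\kappa+J}\to1$ as $J\to\infty$, uniformly in small $\varepsilon$.

Both $\mathrm{TV}_k$ and $r_k$ are nondecreasing in $k$. The function $\Delta$ is continuous on $[0,1]$, with $\Delta(0)=0$, $\Delta(1)=1$ and $0<\Delta<1$ in between. Combining the three ranges and letting $J\to\infty$ proves Theorem 3. ∎

### Theorem 4(a)

The bound $D_k\le C$ is not available for $k$ far beyond $\kappa$, so we split the tree at the root instead.

Let $T'$ be the subtree of the first child of the root. Let $T''$ consist of the degree of the root and the other subtrees. These are independent under $\mathbb Q$. Write $Y=Y'+Y''$, where $Y'=s_1W(T')-m(s_1)$ and $Y''$ is a function of $T''$. Both variables are centred.

Both also have densities bounded by $CV^{-1/2}$. For $Y'$ this is (10) with $z=1$. For $Y''$ it holds because the second child contributes an independent summand with the law of $Y'$. Since $\int G=1$, (11) gives
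$$\mathbb P_\varepsilon(E)\le C\,\mathbb Q(E)\qquad\text{whenever }E\in\sigma(T')\text{ or }E\in\sigma(T'').\tag{14}$$

We have $X_k=X_k'+X_k''$, where the martingales $X_k'=\mathbb Q[Y'\mid\mathcal F_k]$ and $X_k''=\mathbb Q[Y''\mid\mathcal F_k]$ are functions of $T'$ and $T''$ respectively. For $|\theta|\le1/2$, Lemma 8(ii) gives
$$\mathbb Q[e^{\theta Y}]=\exp\big(\psi(s)-\psi((1-\theta)s)-\theta m(s)\big)\le e^{C\theta^2V}.$$
By independence and Jensen's inequality, the same bound holds for $Y'$ and $Y''$. Doob's inequality, with $|\theta|$ a small multiple of $\delta$, gives
$$\mathbb Q\Big(\sup_k|X_k'|>\delta m(s)/2\Big)\le2e^{-c\delta^2V},$$
and likewise for $X''$. Applying (14) to each of the two events proves (a).

### Theorem 4(b)

By Lemma 10,
$$0\le\bar Z_k/\mu^k-1\le C\exp(-c\mu^{\kappa-k})\qquad(k\le\kappa).$$
For $k\ge\kappa+j$ we have $s_{k+1}\le a^{-j}$. As $M$ is increasing, the ratio $\bar Z_{k+1}/\bar Z_k=M(x_{k+1})$ lies between $M(\varphi(a^{-j}))$ and $a$. The lower bound tends to $a$ as $j\to\infty$. Now apply (a).

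### Theorem 4(c)

For $1\le k\le\kappa$, Lemma 10 gives
$$\operatorname{Var}_{\mathbb Q}Z_k=\frac{r_kV}{m(s_k)^2}\asymp\Lambda_k\asymp\bar Z_k-\mu^k .$$
Since $x_j$ increases with $j$, we have $\Lambda_{k+1}\ge\mu\Lambda_k$. By Chebyshev's inequality and $D_\kappa\le C$,
$$\mathbb P_\varepsilon\Big(\max_{k_1\le k\le\kappa}\Big|\frac{Z_k-\mu^k}{\bar Z_k-\mu^k}-1\Big|>\delta\Big)\le\frac C{\delta^2}\sum_{k\ge k_1}\frac1{\Lambda_k}\le\frac C{\delta^2\Lambda_{k_1}}\to0 .$$
For $k\ge\kappa$ we have $\bar Z_k/\mu^k\ge\bar Z_\kappa/\mu^\kappa\ge1+c$. Hence $\bar Z_k-\mu^k\asymp\bar Z_k$, and (a) applies. ∎
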